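\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{KT}{Kneser's Theorem}
\newtheorem*{QG}{Qu--Gao Theorem}
\newtheorem*{OL}{Olson's Lemma}

\newcommand{\crit}{\mathsf{cr}}
\newcommand{\m}{\mathsf m}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sz}{\mathrm{Sz}}

\begin{document}
\title{The Critical Number of a Finite Group, with at Most 28 Exceptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group. Its critical number $\crit(G)$ is the least integer $t$ such that, whenever $S\subseteq G\setminus\{1\}$ and $|S|\geq t$, every element of $G$ is a nonempty product of distinct elements of $S$. This number is known for abelian groups and, by a theorem of Qu and Gao, for groups with a subgroup whose index is the smallest prime divisor of $|G|$. We determine it for every solvable group: if $G\not\cong S_3$ is solvable and non-abelian, then
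$$\crit(G)=|G|/p+p-2,$$
where $p$ is the smallest prime divisor of $|G/G'|$. No lower bound on $|G|$ is assumed. Our full theorem gives an exact formula for all non-solvable groups as well, apart from an explicit list of $28$ quasisimple groups.
\end{abstract}

\maketitle

\section{Introduction}

All groups are finite and written multiplicatively. For a subset $S$ of a group, $\Pi(S)$ is the set of nonempty products of distinct elements of $S$, taken in any order. The remaining notation is collected in Section 2.

How large must $S\subseteq G\setminus\{1\}$ be to force $\Pi(S)=G$? The least such size is the \emph{critical number} $\crit(G)$. Erd\H{o}s and Heilbronn \cite{EH} raised the question in 1964 for groups of prime order. For abelian groups, it was answered through the work of many authors, among them Diderrich and Mann \cite{DM}, Dias da Silva and Hamidoune \cite{DH}, and Gao and Hamidoune \cite{GH}. The last case was settled by Freeze, Gao and Geroldinger \cite{FGG}.

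Progress for non-abelian groups came later. After results on special classes, such as the groups of order $pq$ \cite{WZ}, Qu and Gao \cite{QG} proved in 2024 that
\begin{equation}\label{qg}
\crit(G)\leq |G|/p+p-2
\end{equation}
for every non-abelian $G\not\cong S_3$, where $p$ is the smallest prime divisor of $|G|$. They also showed that equality holds exactly when $G$ has a subgroup of index $p$. This leaves the problem of finding $\crit(G)$ when there is no such subgroup, as happens for many solvable groups and for all non-abelian simple groups.

To state our answer, let $\ell(G)$ be the least index of a proper subgroup of $G$. Given a proper subgroup $H$, say that $X\subseteq G\setminus H$ \emph{spans $G$ over $H$} if every element of $G\setminus H$ lies in a set $Hx_1H\cdots x_kH$ with $x_1,\ldots,x_k\in X$ distinct. Let $\tau(G,H)$ be the largest size of a subset of $G\setminus H$ that does not span $G$ over $H$, and put
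$$\m(G)=\max\{|H|+\tau(G,H)\;:\;1<[G:H]<2\ell(G)\}.$$
The subgroups occurring here are maximal. The term $\tau(G,H)$ is often immediate: it is $0$ if $G$ acts $2$-transitively on the cosets of $H$, and $1$ if this action has rank three.

\begin{theorem}\label{main}
Let $G\not\cong S_3$ be a non-abelian group which is not one of the $28$ groups
\begin{equation}\label{list}
\begin{gathered}
\PSL_2(q)\ \ (5\leq q\leq 31),\qquad \SL_2(q)\ \ (q=5,7,11,13,17),\\
\PSU_3(3),\ \ \PSU_3(4),\ \ \Sz(8),\ \ 2.\Sz(8),\ \ {}^2F_4(2)',\ \ J_1,\ \ J_3,\ \ 3.J_3,\ \ Th.
\end{gathered}
\end{equation}
Then $\crit(G)=\m(G)$.
\end{theorem}

For the groups in \eqref{list}, we prove only that $\crit(G)\geq\m(G)$, and we leave equality open. Our proof invokes the classification of finite simple groups only in its last step, which produces this list.

When $|G|\geq 16\ell(G)^2$, Olson's method \cite{Ol75} shows that a large set $S$ with $\Pi(S)\neq G$ is concentrated in a maximal subgroup; compare \cite{GH, Vu} for abelian groups. That estimate is too weak for small groups, and for Frobenius groups whose kernel and complement have comparable orders. For these we use the freedom to order the factors. A set $B$ of products lying in one coset of $G'$ can be enlarged to $xB\cup Bx$, at the cost of a single element $x$, unless $B$ is invariant under conjugation. In the latter case a commutator will enlarge it instead. The surrounding scheme, in which a short subsequence fills a coset and Kneser's Theorem handles the quotient, is familiar from the abelian setting (see, e.g., \cite[Section 3]{GMO}).

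In a solvable group, the least index is attained by a normal subgroup. Hence Theorem \ref{main} and Lemma \ref{tau}(iii) give the following, which together with \cite{FGG} and the known value $\crit(S_3)=4$ completes the solvable case.

\begin{corollary}
Let $G\not\cong S_3$ be a non-abelian solvable group, and let $p$ be the smallest prime divisor of $|G/G'|$. Then $\crit(G)=|G|/p+p-2$.
\end{corollary}

Write $\ell=\ell(G)$. If $|G|\geq \ell^3$, only subgroups of index $\ell$ matter in $\m(G)$. Indeed, for $\ell<j<2\ell$ we have $|G|/\ell-|G|/j\geq \ell^2(j-\ell)/j\geq j-2$, while $\tau(G,H)\leq[G:H]-2$ by Lemma \ref{tau}(i). For $n\geq 7$, the largest proper subgroups of $A_n$ are the point stabilizers. For $q\geq 32$, Dickson's list shows that the proper subgroups of $\PSL_2(q)$ of index below $2(q+1)$ are the Borel subgroups. Both actions are $2$-transitive, so we obtain the next corollary. In both families, \eqref{qg} gives only $|G|/2$.

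\begin{corollary}
If $n\geq 7$ and $q\geq 32$, then
$$\crit(A_n)=\frac{(n-1)!}{2}\qquad\text{and}\qquad \crit(\PSL_2(q))=\frac{q(q-1)}{\gcd(2,q-1)}.$$
\end{corollary}

\section{Notation and Preliminaries}

\subsection{Groups}
We write $G'$, $Z(G)$ and $C_G(\cdot)$ for the commutator subgroup, the center and centralizers, and we set $[x,y]=xy(yx)^{-1}$.

Every nontrivial group $G$ has a simple quotient $Q$ with $\ell(Q)=\ell(G)$. To see this, let $G$ act on the cosets of a subgroup of index $\ell(G)$, and let $Q$ be a simple quotient of the resulting permutation group. Fixing the points one at a time gives a chain of subgroups with successive indices at most $\ell(G)$. The first of these with proper image in $Q$ shows that $\ell(Q)\leq\ell(G)$, and the reverse inequality is trivial. In particular, a solvable group has a normal subgroup of index $\ell(G)$.

\subsection{Sequences and Products}
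A \emph{sequence} over $G$ is a finite multiset of elements of $G$, and $RT$ denotes the union of the sequences $R$ and $T$, with multiplicities added. As for sets, $\Pi(T)$ consists of the products, in any order, of the nonempty subsequences of $T$. We put $\Pi_0(T)=\Pi(T)\cup\{1\}$.

\subsection{Translates}
For $B\subseteq G$ and $x\in G$, let $\lambda_B(x)=|Bx\setminus B|$. Then $\lambda_B=\lambda_{G\setminus B}$, $\lambda_B(xy)\leq\lambda_B(x)+\lambda_B(y)$, and
\begin{equation}\label{pair}
|Bxy\cup Byx|=|B|+\lambda_B([x,y]).
\end{equation}
If $BL=B$ for a subgroup $L$ normalized by $x$, then $|L|$ divides $\lambda_B(x)$.

\subsection{Preliminary Results}
We need the next theorem \cite{QG} only for nilpotent groups and for groups with a subgroup of index two.

\begin{QG}
Let $G$ be non-abelian with $|G|\neq 6$, and let $p$ be the smallest prime divisor of $|G|$. If $G$ has a subgroup of index $p$, then $\crit(G)=|G|/p+p-2$.
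\end{QG}

For the following classical result, see \cite{Na}.

\begin{KT}
Let $A_1,\ldots,A_k$ be nonempty subsets of an abelian group, and let $H$ be the stabilizer of $A_1\cdots A_k$. Then $|A_1\cdots A_k|\geq\sum_i|A_iH|-(k-1)|H|$.
\end{KT}

We apply it with $A_i=\{1,x_i\}$. If $P$ is a sequence over $G$ and $\Pi_0(P)$ misses a coset of $G'$, it gives a subgroup $H\geq G'$ of some index $j>1$ containing all but at most $j-2$ terms of $P$. If $N$ is normal of prime index $p$ and $P$ is a sequence of terms outside $N$, it shows that
\begin{equation}\label{cd}
N\,\Pi_0(P)=G\ \text{ if }|P|\geq p-1,\qquad N\,\Pi(P)=G\ \text{ if }|P|\geq p.
\end{equation}

The last tool is a form of \cite[Lemma 3.1]{Ol75}. As it is often quoted for abelian groups only, we recall the argument.

\begin{OL}
Let $T\subseteq K\setminus\{1\}$ generate the group $K$, let $B\subseteq K$, and suppose $b=\min\{|B|,|K\setminus B|\}\geq 1$. Then some $x\in T$ satisfies
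$$\lambda_B(x)\geq\min\{(b+1)/2,\ (|T|+2)/4\}.$$
\end{OL}

\begin{proof}
We may assume $|B|=b$. Let $U=T\cup\{1\}$ and $h=|U|/2$. By \cite{Ol84}, $|AU|\geq\min\{|K|,|A|+h\}$ for all nonempty $A\subseteq K$, so $|U^k|\geq\min\{|K|,(k+1)h\}$ for $k\geq 1$. Choose $2b$ elements of $K$ with smallest word length in $T$. Since $\sum_{g\in K}|Bg\cap B|=b^2$, the sum of $\lambda_B$ over these elements is at least $b^2$. The sum of their lengths is at most
$$2b-1+\sum_{i\geq2}\max\{0,2b-ih\}.$$
If $b\leq h$, this equals $2b-1$, and subadditivity gives $x\in T$ with $\lambda_B(x)>b/2$. If $b>h$, the sum over $i$ is at most $2b^2/h-2b$, as one sees by comparing derivatives in $b$, starting from $b=h$. Then some $x\in T$ has $\lambda_B(x)>h/2$. The claim follows because $\lambda_B(x)$ is an integer.
\end{proof}

\section{The Proof}

Throughout this section, $\ell=\ell(G)$ and $M=|G|/\ell$. Thus $M$ is the largest order of a proper subgroup, and $\m(G)\geq M$. Eight lemmas precede the main argument.

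\begin{lemma}\label{tau}
Let $H$ be a maximal subgroup of $G$, with $r$ double cosets.
\begin{itemize}
\item[(i)] We have $\tau(G,H)\leq r-2$, with equality if $r\leq 3$. Moreover, $\crit(G)\geq|H|+\tau(G,H)$.
\item[(ii)] If $\ell\geq 3$ and $H$ is not normal, then $3(r-1)\leq[G:H]-1$.
\item[(iii)] If $G$ is non-abelian and has a normal subgroup of index $\ell$, then $\ell$ is prime and $\m(G)=M+\ell-2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Given $x_1,\ldots,x_{r-1}\notin H$, put $D_0=H$ and $D_i=D_{i-1}\cup D_{i-1}x_iH$. If $D_i=D_{i-1}$, then $D_i$ is invariant under right multiplication by $\langle H,x_i\rangle=G$. Otherwise a double coset is gained. Hence $D_{r-1}=G$. Equality for $r\leq 3$ is clear. If $X$ does not span $G$ over $H$, then $\Pi((H\setminus\{1\})\cup X)\neq G$, which gives the last claim.

(ii) Let $x\notin H$. Then $xHx^{-1}\neq H$, so $D=H\cap xHx^{-1}$ is a proper subgroup of $H$. If $[H:D]=2$, then $D$ is normal in $\langle H,xHx^{-1}\rangle=G$, and $G/D$ has a non-normal maximal subgroup of order two. This is a Sylow subgroup, so $G/D$ has a subgroup of index two, contrary to $\ell\geq 3$. Thus $|HxH|\geq3|H|$.

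(iii) The normal subgroup $N$ is maximal, so $\ell$ is prime. As $G$ has a proper subgroup of order $\ell$, we have $M\geq\ell$. Any $\ell-2$ elements of one nontrivial coset of $N$ fail to span, so $\tau(G,N)=\ell-2$. Any other maximal subgroup $H$ has $HN=G$, so its index $j$ lies in $[\ell,M]$. By (i), $|H|+\tau(G,H)\leq|G|/j+j-2\leq M+\ell-2$.
\end{proof}

\begin{lemma}\label{three}
Let $H$ be a group and let $A\subseteq H\setminus\{1\}$ with $|A|\geq|H|/2+1$. Then every $h\in H$ is a product of two or three distinct elements of $A$.
\end{lemma}

\begin{proof}
Let $A_0=A\cup\{1\}$. For each $a\in A_0$, there are at least $2|A_0|-|H|\geq4$ pairs $(b,c)\in A_0^2$ with $abc=h$. Each of the conditions $a=b$, $b=c$, $a=c$ holds for at most $|A_0|$ of these triples, so some triple has distinct entries.
\end{proof}

\begin{lemma}\label{heavy}
Let $\ell\geq3$, and let $S\subseteq G\setminus\{1\}$ satisfy $|S|\geq\m(G)$ and $\Pi(S)\neq G$.
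\begin{itemize}
\item[(i)] If $H$ is normal of index $\ell$, then $|S\cap H|<M/2+1$.
\item[(ii)] If $M\geq4\ell$, then $|S\cap H|<M/2+\ell$ for every proper subgroup $H$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose $H$ violates either claim. Then $|H|>M/2$, so $j=[G:H]<2\ell$ and $|S\setminus H|\geq\m(G)-|H|+1>\tau(G,H)$. By Lemma \ref{tau}(i), some $X\subseteq S\setminus H$ with $|X|\leq r-1$ spans $G$ over $H$. If $H$ is normal, then Lemma \ref{three} gives $\Pi(S\cap H)=H$, and so $\Pi(S)\supseteq H\,\Pi_0(X)=G$.

If $H$ is not normal, we are in case (ii). Since $\ell\leq j\leq M/2$,
$$|S\cap H|\geq M/2+\ell\geq|H|/2+j.$$
Write an arbitrary $g\in G$ as $h_0x_1h_1\cdots x_kh_k$, with $k\geq 0$, $h_i\in H$ and distinct $x_i\in X$. By Lemma \ref{tau}(ii), $3k\leq j-1$. Hence Lemma \ref{three} can be applied $k+1$ times to write $h_0,\ldots,h_k$ as products of pairwise disjoint subsets of $S\cap H$. Again $\Pi(S)=G$, a contradiction.
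\end{proof}

The next lemma is the usual way of applying Olson's Lemma; see \cite{Ol75, GH}.

\begin{lemma}\label{remove}
Let $S\subseteq G\setminus\{1\}$ have size $s$, with $\Pi(S)\neq G$. Suppose no proper subgroup contains more than $t$ elements of $S$, where $1\leq t\leq s$. Then there are positive integers $c_s,\ldots,c_t$ such that $c_t+t\leq|G|$ and
\begin{equation}\label{rec}
c_{j-1}\geq c_j+\min\{(c_j+1)/2,\ (j+2)/4\}\qquad\text{for } t<j\leq s.
\end{equation}
\end{lemma}

\begin{proof}
Starting from $T_s=S$, we choose sets $T_j$ of size $j$ and put $c_j=|G\setminus\Pi(T_j)|$. Let $j>t$ and $B=\Pi(T_j)$. Then $T_j$ generates $G$ and $|B|\geq j$, so Olson's Lemma gives $x\in T_j$ with $\lambda_B(x)$ at least the minimum in \eqref{rec}. Put $T_{j-1}=T_j\setminus\{x\}$. There are $\lambda_B(x)$ elements $w\in B$ with $wx\notin B$, and none of them lies in $\Pi(T_{j-1})$. This proves \eqref{rec}. Finally, $|\Pi(T_t)|\geq t$.
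\end{proof}

We turn to the arguments that exploit the order of the factors.

\begin{lemma}\label{one}
Let $H\leq G$, and let $B\subseteq G$ be invariant under conjugation by $H$. Suppose $c\in H$ has at least three $H$-conjugates and $\lambda_B(c)=1$. Let $K$ be the subgroup these conjugates generate. Then there is $g\in C_G(H)$ such that the symmetric difference $B\triangle\{g\}$ is a union of left cosets of $K$.
\end{lemma}

\begin{proof}
We have $|K|\geq4$, and $\lambda_B(c')=1$ for each conjugate $c'$ of $c$. If $2\leq|B\cap yK|\leq|K|-2$ for some $y$, then Olson's Lemma, applied to $y^{-1}B\cap K$, gives a conjugate with $\lambda_B(c')\geq2$. So a left coset meeting both $B$ and its complement has exactly one element in $B$, or exactly one outside $B$. Each such coset contributes $1$ to $\lambda_B(c)$, so there is just one. Its exceptional element $g$ is determined by $B$ and $K$, and hence is fixed under conjugation by $H$.
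\end{proof}

\begin{lemma}\label{grow}
Let $G$ be non-nilpotent with $\ell\geq3$, and let $\gamma=|G'|$. Let $R$ and $P$ be sequences over $G$. Suppose $\Pi_0(R)$ contains $b$ elements of one coset of $G'$, where $2\leq b<\gamma$, and that $P$ still generates $G$ after any $\gamma-b$ of its terms are deleted. Then $P$ has a subsequence $T$ with $|T|\leq\gamma-b+1$ such that $\Pi(RT)$ contains a coset of $G'$.
\end{lemma}

\begin{proof}
We build $T$ together with a set $B\subseteq\Pi_0(RT)$ lying in one coset of $G'$. We start with $T$ empty and $|B|=b$, and we maintain $|B|-|T|\geq b-1$. While $|B|<\gamma$, this gives $|T|\leq\gamma-b$, so the unused terms of $P$ generate $G$. There are two ordinary moves.
\begin{itemize}
\item[(a)] If $xB\neq Bx$ for an unused term $x$, add $x$ to $T$ and replace $B$ by $xB\cup Bx$.
\item[(b)] If $\lambda_B([x,y])\geq2$ for unused terms $x,y$, add both to $T$ and replace $B$ by $Bxy\cup Byx$.
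\end{itemize}
Neither move decreases $|B|-|T|$; for (b) this is \eqref{pair}.

Suppose $|B|<\gamma$ and neither move is available. Then $B$ is invariant under conjugation by $G$, so $L=\{c\in G':Bc=B\}$ is normal in $G$, and $L\neq G'$. Some commutator of unused terms therefore lies outside $L$. The value of $\lambda_B$ on it is a positive multiple of $|L|$, so $L=1$. Since $G/Z(G)$ is non-abelian, some commutator $c=[x,y]$ of unused terms is not central. It has at least $\ell\geq3$ conjugates, and $\lambda_B(c)=1$.

Let $K$ and $g$ be given by Lemma \ref{one} with $H=G$. If $g\in B$, delete it from $B$. If $g\notin B$, add $x$ and $y$ to $T$ and replace $B$ by $Bxy\cup Byx=(B\cup\{g\})yx$. Either way, $|B|-|T|$ drops by one, and $B$ becomes a nonempty union of cosets of the nontrivial normal subgroup $K\leq G'$. Moves (a) and (b) preserve this property. Thus $L\neq1$ from now on, and the exceptional move never recurs.

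The process ends with $|B|=\gamma$ and $|T|\leq\gamma-b+1$. As $b<\gamma$, some term was used, so the elements of $B$ are nonempty products.
\end{proof}

\begin{lemma}\label{frob}
Let $N\neq1$ be a normal subgroup of $G$ of prime index $p\geq3$, and suppose $C_N(x)=1$ for all $x\notin N$. Then $\crit(G)\leq|N|+p-2$.
\end{lemma}

\begin{proof}
Each $x\notin N$ has order $p$, and $C_G(x)=\langle x\rangle$. In particular, $|N|\geq p+1$, and distinct elements of a coset other than $N$ never commute.

We first show that three distinct elements $x,y,z$ of such a coset give at least four products of two distinct factors. The sets $\{xy,yz,zx\}$ and $\{yx,zy,xz\}$ are disjoint. If their union had at most three elements, then, after relabeling, $xy=yz=zx$ and $zy=yx$. Hence $y^{-1}xy=z=yxy^{-1}$. So $x$ commutes with $y^2$, and thus with $y$, a contradiction.

We now use induction on $|G|$. Let $S\subseteq G\setminus\{1\}$ with $|S|=|N|+p-2$, and let $R=S\cap N$. Call a set $T$ with $R\subseteq T\subseteq S$ \emph{admissible} if either $T=R$, in which case we put $\Gamma=N$, or $\Pi(T)$ contains at least $|T|+1$ elements of some coset $\Gamma$ of $N$. Choose an admissible $T$ of maximal size, and put
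$$B=\Pi_0(T)\cap\Gamma,\qquad C=\Gamma\setminus B,\qquad P=S\setminus T.$$
Then $P\cap N=\emptyset$ and $|B|\geq|T|+1$, so
\begin{equation}\label{pool}
|P|\geq|C|+p-1.
\end{equation}

Suppose $C$ is empty. If $|P|\geq p$, we are done by \eqref{cd}. If $|P|=p-1$, then $|T|=|N|-1$. In this case $\Gamma\subseteq\Pi(T)$, by admissibility or, when $T=R$, by Lemma \ref{three}. Again \eqref{cd} applies.

So assume $C\neq\emptyset$. Let $H=\langle P\rangle$ and $W=H\cap N$. By \eqref{pool}, $|P|\geq p$, so $W\neq1$. It follows that $|W|\geq p+1$ and $C_G(H)=1$. Also $H'=W$, since $w\mapsto[w,x]$ is injective on $W$ for $x\in P$.

By maximality, for nonempty $P'\subseteq P$, no coset of $N$ contains $|B|+|P'|$ elements of $\Pi(T\cup P')$. Taking $|P'|=1$ shows that $B$ is invariant under conjugation by $H$. Taking $|P'|=2$ shows that $\lambda_B([x,y])\leq1$ for $x,y\in P$. Let $L=\{w\in W:Bw=B\}$, which is normal in $H$.

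Suppose $L\neq W$. Some commutator of elements of $P$ lies outside $L$, which forces $L=1$. Each nontrivial commutator $c=[x,y]$ with $x,y\in P$ then has $\lambda_B(c)=1$ and at least $p$ conjugates in $H$. Apply Lemma \ref{one}. Since $C_G(H)=1$, the exceptional element is $1$. Hence $\Gamma=N$ and $1\in B$, and $B\setminus\{1\}$ is invariant under right multiplication by the normal closure of $c$ in $H$. These normal closures generate $H'=W$, so $B\setminus\{1\}$ is a union of left cosets of $W$. Thus $W\setminus\{1\}\subseteq C$, and \eqref{pool} gives $|P|\geq2p-1$. Therefore some three elements of $P$ lie in one coset of $W$. Let $F$ be the set of products of two of them, and let $f\in F$. Then $BF$ is the disjoint union of $(B\setminus\{1\})f$ and $F$. So $|BF|\geq|B|+3$, contradicting maximality.

Hence $L=W$, and $B$ and $C$ are nonempty unions of left cosets of $W$. In particular, $H\neq G$. Fix $x\in P$. Since $|C|<|P|\leq(p-1)|W|$, conjugation by $x$ fixes each of the fewer than $p$ cosets making up $C$. As $p\nmid|W|$, each of them contains an element of $C_G(x)=\langle x\rangle$. Thus $C\subseteq H$. By \eqref{pool}, $|P|\geq|W|+p-1$, so $\Pi(P)=H$ by induction. If $g\notin H$, choose $h\in H$ with $gh^{-1}\in\Gamma$. Then $gh^{-1}\notin C$, so $g\in B\,\Pi(P)\subseteq\Pi(S)$.
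\end{proof}

\begin{lemma}\label{class}
Let $G$ be solvable and non-abelian. Suppose $N=G'$ has index $\ell=p\geq3$ and $M<16p$. Then one of the following holds:
\begin{itemize}
\item[(i)] $C_N(x)=1$ for all $x\notin N$;
\item[(ii)] $(p,M)=(3,32)$ or $(5,64)$;
\item[(iii)] $(p,M)=(3,8)$ or $(5,32)$, the center $Z$ of $N$ has order two, and $N/Z$ is a minimal normal subgroup of $G/Z$.
\end{itemize}
\end{lemma}

\begin{proof}
Since $G/N$ is cyclic, $N=[N,G]$, so no chief factor $N/Y$ of $G$ is central. A chief factor centralized by $N$ is an irreducible module for $G/N$ over some prime field $\mathbb F_r$. If it is not central, then $r\neq p$ and its order is the least power $q>1$ of $r$ with $q\equiv1\pmod p$. Thus $q\geq p+1$, and $q\geq2p+1$ if $r$ is odd.

We claim $N$ is nilpotent. Otherwise, in a chief series through $N$, let $V=X/Y$ be the highest factor not centralized by $N$. Then $N/X$ is nilpotent of order at least $p+1$, so $|V|<16$. The image of $G$ in $\mathrm{GL}(V)$ is non-abelian and irreducible, so $|V|\in\{4,8,9\}$. The image $\bar N$ of $N$ has index $p$ in it and is a nontrivial quotient of $N/X$. Being nilpotent and normal, $\bar N$ has order prime to $|V|$. If $|V|$ is even, then $|\bar N|\geq2p+1$ and $p|\bar N|$ divides $3$ or $21$. This gives $p=3$, $|V|=8$ and $M\geq56$. If $|V|=9$, then $p=3$ and $\bar N$ is a noncyclic $2$-subgroup of $\SL_2(3)$, so $M\geq72$. Both contradict $M<16p$.

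So $N$ is nilpotent, and each of its Sylow subgroups has a noncentral chief factor on top. In particular, $p\nmid M$. Let $x$ have order $p$; its normal closure is $G$. If $C_N(x)=1$, then every element outside $N$ is conjugate to a power of $x$, and (i) holds. Otherwise some Sylow $r$-subgroup $R$ of $N$ involves a central chief factor. By coprime action, $R/R'$ involves none.

If $R$ involves two noncentral chief factors, then $rq^2$ divides $M<16p$. This forces $p=3$, $r=2$ and $M=32$, which is (ii).

Otherwise $R/R'$ is a chief factor of order $q$, and $x$ centralizes $R'\neq1$. Hence $R'\leq Z(G)$. Commutation, followed by a surjection $R'\to C_r$, gives a nonzero invariant bilinear form on $R/R'$. So the eigenvalues of $x$ on $R/R'$ are closed under inversion, which means that $q=r^{2e}$ with $p\mid r^e+1$. Now $r^{2e+1}\leq M<16(r^e+1)$ gives $r^e\in\{2,3,4,8\}$. As $p$ is odd and $q$ is minimal, $(p,q)=(3,4)$ or $(5,16)$. Since $2q(2p+1)>16p$, we have $N=R$. If $p=3$, then $N'$ is generated by one commutator, of order two, so $M=8$. If $p=5$, then $M\in\{32,64\}$. When $M=2q$, irreducibility gives $Z(N)=N'$, and (iii) holds.
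\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{tau}(i), $\crit(G)\geq\m(G)$. If $\ell=2$ or $G$ is nilpotent, equality follows from the Qu--Gao Theorem and Lemma \ref{tau}(iii). So let $G$ be non-nilpotent with $\ell\geq3$. Suppose, for a contradiction, that $S\subseteq G\setminus\{1\}$ satisfies $|S|=\m(G)$ and $\Pi(S)\neq G$.

\bigskip

\textbf{Step 1.} We show that $M<16\ell$. Suppose $M\geq16\ell$, so $M\geq48$. Let $t$ be the largest integer below $M/2+\ell$, and note that $t\leq9M/16$. By Lemma \ref{heavy}(ii), we may apply Lemma \ref{remove} to a subset of $S$ of size $M$. Put $a_i=\min\{(3/2)^i,(M-i+2)/4\}$. Since $a_{i+1}\leq\frac32a_i$, induction on $i$ and \eqref{rec} give $(c_{M-i}+1)/2\geq a_i$ and $c_{M-i-1}\geq c_{M-i}+a_i$ for $0\leq i<M-t$. Hence
$$|G|\geq1+t+\sum_{j=t+1}^{M}\frac{j+2}{4}-\Delta=1+\frac{M^2+5M-t^2+3t}{8}-\Delta,$$
where $\Delta=\sum_{i\geq0}\max\{0,a-(3/2)^i\}$ and $a=(M+2)/4$.

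With $k=\lceil\log_{3/2}a\rceil$, we have $\Delta=ka-2((3/2)^k-1)\leq(k-2)a+2$. Also $\log_{3/2}a\leq M/20+4$, as is seen by checking $M=48$ and comparing derivatives. Therefore $\Delta\leq M^2/80+0.775M+3.5$. Using $t\leq9M/16$, we find
$$|G|\geq1+0.085M^2+0.83M-\Delta\geq0.0725M^2-2.5>M^2/16\geq M\ell=|G|,$$
which is absurd.

\bigskip

\textbf{Step 2.} We exclude the case in which $G$ has a normal subgroup of index $\ell$ and $(\ell,M)$ is $(3,32)$, $(5,60)$ or $(5,64)$. By Lemmas \ref{tau}(iii) and \ref{heavy}(ii), Lemma \ref{remove} applies with $(s,t)=(33,18)$, $(63,34)$ and $(67,36)$, respectively. Since the $c_j$ are integers, \eqref{rec} shows that $c_s,\ldots,c_{s-5}$ are at least $1,2,4,7,11,17$. In the last two cases, moreover, $c_{s-6}\geq26$ and $c_{s-7}\geq40$. From there on, the minimum in \eqref{rec} is $(j+2)/4$. So $c_t+t$ is at least
$$17+\tfrac{255}{4}+18>96,\qquad 40+\tfrac{1045}{4}+34>300,\qquad 40+303+36>320,$$
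respectively. Each contradicts $c_t+t\leq|G|$.

\bigskip

In Steps 3 and 4, we assume $G$ is solvable. Then $\ell=p$ is the smallest prime divisor of $|G/G'|$, and $|S|=M+p-2$.

\bigskip

\textbf{Step 3.} We show that $|G/G'|=p$. Otherwise $|G/G'|=pk$ with $k\geq p$, and $M=\gamma k$, where $\gamma=|G'|$. As $G$ is not nilpotent, $G'$ contains a noncentral conjugacy class, so $\gamma\geq p+1$. Consequently $M\geq4p$ and $M/2\geq\gamma+2$. Thus $|S|-\gamma\geq M/2+p$, and any $|S|-\gamma$ elements of $S$ generate $G$ by Lemma \ref{heavy}(ii).

If $S$ meets $G'$, let $R=S\cap G'$ and $b=|R|+1$. If not, let $R$ consist of two noncommuting elements of $S$, and let $b=2$. Apply Lemma \ref{grow} with $P=S\setminus R$, or Lemma \ref{three} if $b=\gamma$. We obtain $S_0\subseteq S$, containing $S\cap G'$, such that $|S_0|\leq\gamma+1$ and $\Pi(S_0)$ contains a coset of $G'$.

Let $S_1=S\setminus S_0$. Since $\Pi(S)\neq G$, the set $\Pi_0(S_1)$ misses a coset of $G'$. By Kneser's Theorem, some subgroup $H\geq G'$ of index $j\geq p$ satisfies
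\begin{equation}\label{inH}
|S_1\cap H|\geq|S_1|-(j-2)\geq M-\gamma-1-(j-p).
\end{equation}
If $j=p$, the right side is at least $M/2+1$, contrary to Lemma \ref{heavy}(i). So $j>p$. As $S_1$ avoids $G'$, we have $|S_1\cap H|\leq pM/j-\gamma$, and \eqref{inH} becomes
$$(j-p)(M/j-1)\leq1.$$
If $j=pk$, the left side equals $(k-1)(\gamma-p)\geq2$. Otherwise $j\leq k$, and the left side is at least $\gamma-1\geq3$. This contradiction completes the step.

\bigskip

\textbf{Step 4.} We finish the solvable case. By Steps 1 and 3, Lemma \ref{class} applies with $N=G'$. Its case (i) is excluded by Lemma \ref{frob}, and its case (ii) by Step 2. So we are in case (iii). Write $Z=\{1,z\}$, $\bar G=G/Z$ and $V=N/Z$. Then $z$ is central in $G$, $|V|=(p-1)^2$, and $\bar G$ satisfies the hypothesis of Lemma \ref{frob} with respect to $V$. We have $|S|=9$ if $p=3$, and $|S|=35$ if $p=5$. Lemma \ref{heavy}(i) gives $|S\cap N|\leq|V|$, so $|S\setminus N|>(p-1)^2$.

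\medskip

\textbf{Sub-Step 4.1.} Suppose $S$ maps injectively into $\bar G\setminus\{1\}$. Choose distinct $x_1,\ldots,x_p\in S\setminus N$ in one coset of $N$. The images of $x_1$ and $x_2$ do not commute, so we may order them so that $u=x_1\cdots x_p\in N\setminus Z$. The cyclic shifts of this product are conjugates of $u$ by elements from all $p$ cosets of $N$. Together with $Z$, they therefore generate $N$.

If $S$ meets $N$, let $v\in S\cap N$. This is always so when $p=3$, because then $|\bar G\setminus V|=8$. If $S$ avoids $N$, construct $v\in N\setminus Z$ in the same way as $u$, from five further elements. Since $v\notin Z$, some cyclic shift $u'$ fails to commute with $v$, and $\{u'v,vu'\}$ is a coset of $Z$. We have used $4$ elements if $p=3$ and at most $10$ if $p=5$, so at least $|V|+p-2$ remain. By Lemma \ref{frob}, their products cover $\bar G$. Hence $\Pi(S)=G$, a contradiction.

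\medskip

In the remaining case, let $S_0=\{z\}$ if $z\in S$. Otherwise let $S_0$ be a pair $\{y,yz\}\subseteq S$, chosen inside $N$ if possible. Then $\Pi_0(S_0)$ contains a coset of $Z$. The image of $S\setminus S_0$ is a sequence $\bar S$ over $\bar G\setminus\{1\}$ in which no element occurs more than twice. It suffices to show that $\Pi(\bar S)=\bar G$.

\medskip

\textbf{Sub-Step 4.2.} Let $p=3$, so $\bar G\cong A_4$ and $|\bar S|\geq7$. At least four terms of $\bar S$ lie outside $V$. This is clear if $S_0\subseteq N$, and otherwise it follows from $|S\cap N|\leq3$.

If $\bar S$ has a term in $V$, call it $v$. If not, choose three terms from one coset of $V$. They are not all equal, so their product $v\in V$ in a suitable order is nontrivial. In both cases four unused terms lie outside $V$, and two of them, $x$ and $y$, lie in the same coset. The products $xy$, $vxy$, $xvy$, $xyv$ are distinct, so they fill a coset of $V$. Applying \eqref{cd} to the other two terms gives $\Pi(\bar S)=\bar G$.

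\medskip

\textbf{Sub-Step 4.3.} Let $p=5$, so $|\bar S|\geq33$. Let $a\leq16$ be the number of terms of $\bar S$ in $V$. If $a\geq1$, let $R$ consist of these terms, and let $b-1\geq a/2$ be the number of distinct elements among them. If $a=0$, let $R$ consist of two noncommuting terms, and let $b=2$. Let $P$ be the rest of $\bar S$.

After deleting any $16-b$ terms from $P$, at least $10$ remain. They generate $\bar G$, since a proper subgroup not contained in $V$ has order five and so contains at most eight terms. By Lemma \ref{grow}, or trivially if $b=16$, there is a subsequence $T$ of $P$ such that $\Pi_0(RT)$ contains a coset of $V$ and at least nine terms of $P$ are unused. Now \eqref{cd} gives $\Pi(\bar S)=\bar G$. This completes the solvable case.

\bigskip

\textbf{Step 5.} Finally, let $G$ be non-solvable. By Step 1, $|G|<16\ell^2$. We show that $G$ is in the list \eqref{list} or is isomorphic to $A_5\times C_5$. The latter group was excluded in Step 2, so this will finish the proof.

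The numbers $\ell(Q)$ are known for all non-abelian simple groups $Q$; see \cite[Table 4]{GMPS} and \cite{Atlas}. The ratio $\rho(Q)=|Q|/\ell(Q)^2$ is below $16$ exactly for the $21$ simple groups in \eqref{list}. It is below $8$ only in the following cases, where we give its value rounded to one decimal:
$$\begin{array}{c|cccccc}
Q&\PSL_2(5)&\PSL_2(7)&\PSL_2(8)&\PSL_2(11)&\PSL_2(13)&\PSL_2(17)\\
\rho&2.4&3.4&6.2&5.5&5.6&7.6\\ \hline
Q&\PSU_3(3)&\Sz(8)&{}^2F_4(2)'&J_1&J_3&Th\\
\rho&7.7&6.9&7.0&2.5&1.3&4.4
\end{array}$$
Moreover, $|Q|/\ell(Q)<16$ only for $Q=\PSL_2(5)\cong A_5$.

Let $Q=G/K$ be a simple quotient with $\ell(Q)=\ell$, chosen non-abelian if possible. Suppose first that $Q$ has prime order $p$. Then $K$ is non-solvable and $|K|=M<16p$, so $p\geq5$. If $p\leq13$, then $|K|<208$, so $G$ has a chief factor $A_5$ or $\PSL_2(7)$. Both have outer automorphism group of order two, so this factor is a quotient of $G$. For $\PSL_2(7)$ we get $p\leq7$, contrary to $168\leq|K|<16p$. For $A_5$ we get $p=5$, contrary to the choice of $Q$.

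If $p\geq17$, then $p^2>M$, so a Sylow $p$-subgroup $P$ has order $p$. By the Frattini argument, $P$ normalizes a Sylow $r$-subgroup $R$ of $K$ for each prime $r$. As $PR$ is a proper subgroup, $|R|\leq M/p<16$, so $P$ centralizes $R$. Hence $G=K\times P$, and all proper subgroups of $K$ have order below $16$. Then $K$ is perfect and maps onto $A_5$, contrary to $\ell=p$.

So $Q$ is non-abelian, and $|K|\rho(Q)<16$. Thus $|K|<16$, and $|K|\leq4$ if $Q=\PSL_2(7)$. The only group of order below $16$ with a non-solvable automorphism group is $C_2^3$, for which that group is $\PSL_2(7)$. Hence the last term $G_0$ of the derived series of $G$ centralizes $K$. It follows that $G_0$ is quasisimple and $G=G_0K$. If $G_0\neq G$, then $|K|\geq\ell$, so $|Q|/\ell(Q)<16$. This gives $Q\cong A_5$ and $|K|\leq6$, and then $G\cong A_5\times C_5$. If $G_0=G$, then $|K|\rho(Q)<16$ and the Schur multipliers in \cite{Atlas} leave exactly the groups in \eqref{list}.
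\end{proof}

\end{document}
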